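\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\co}{\colon}
\newcommand{\bd}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{Surgeries of small Heegaard genus on knots of large tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For any $a<3/2$ and $D>0$ we construct hyperbolic knots in $S^3$ whose
  tunnel number exceeds $ag+D$, where $g$ is the Heegaard genus of the
  $0$--surgery.  Baker, Gordon and Luecke had pointed out that no nontrivial
  surgery was known to have genus less than the tunnel number.  The knots are
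  band sums of two curves that become parallel after surgery, and we make them
  hyperbolic by drilling and regluing along distant curves in a curve complex.
  The construction works in every closed, orientable $3$--manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a closed, connected, orientable $3$--manifold $M$, with
exterior $M_K$, and write $g(\cdot)$ for Heegaard genus.  A Heegaard surface for
$M_K$ survives in every Dehn filling, so no surgery on $K$ has genus greater
than $g(M_K)$.  The standard way to make the genus go down is due to
Berge~\cite{Berge}.  A curve in a genus $g$ Heegaard surface is \defn{doubly
primitive} if it crosses a meridian disk of each handlebody once.  Its exterior
then has a splitting of genus $g$, and one of its surgeries has a splitting of
genus $g-1$.  Bowman and Johnson~\cite{BJ} found such knots in every $M$ whose
exteriors have genus exactly $g$, by choosing a curve in the page of an open
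book far from the axis of the monodromy.

A drop of more than one is exceptional: for a hyperbolic knot it occurs at only
finitely many slopes~\cite{RS}; see~\cite{MS} for a survey.  For a knot in $S^3$
the trivial filling has genus zero, and one may ask whether a \emph{second}
slope can lower the genus by more than one.  In terms of the \defn{tunnel
number} $t(K)=g(S^3_K)-1$, the question is whether every nontrivial surgery $M'$
on $K$ satisfies
\begin{equation}\label{eq:question}
  g(M')\geq t(K).
\end{equation}
When $g(M')=0$ this is the theorem of Gordon and Luecke~\cite{GL}, and when $M'$
is a lens space it is predicted by the Berge conjecture.  Baker, Gordon and
Luecke~\cite{BGL} bound $t(K)$ linearly in $g(M')$ for a large class of
non-integral surgeries.  In discussing their Corollary~1.10 and Conjecture~1.11
they note that they know no example in which \eqref{eq:question} fails, and we
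are not aware of one found since.

We show that \eqref{eq:question} fails by an arbitrarily large amount, and even
by a definite factor.

\begin{theorem}\label{theorem:main}
  Let $M$ be a closed, connected, orientable $3$--manifold.  For any $a<3/2$ and
  $D>0$ there are infinitely many null-homologous hyperbolic knots
  $K\subseteq M$ whose $0$--surgery $M'$ satisfies
  \[ g(M_K) > a\,g(M')+D. \]
\end{theorem}

\begin{corollary}
  The difference $t(K)-g(M')$ is unbounded over hyperbolic knots
  $K\subseteq S^3$ and their $0$--surgeries $M'$.  No inequality
  $t(K)\leq a\,g(M')+D$ with $a<3/2$ holds for all of them.
\end{corollary}

The dual of a doubly primitive knot is one-bridge.  In~\cite{BGL2} there are
knots with a common surgery of genus two whose duals have unbounded genus two
bridge number.  For our knots the bridge number stays large over a long range of
genera.

\begin{corollary}
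  For any $D>0$ there is a hyperbolic knot in $S^3$ whose dual knot in the
  $0$--surgery $M'$ has more than $D$ bridges with respect to every Heegaard
  surface of genus at most $g(M')+D$.
\end{corollary}
\begin{proof}
  Choose $K$ with $g(S^3_K)>g(M')+2D$.  If the dual knot has $\beta$ bridges
  with respect to a surface of genus $h$, tubing along the bridges on one side
  gives a Heegaard surface for $S^3_K$ of genus $h+\beta$.
\end{proof}

We do not decide whether $t(K)$ is bounded by \emph{some} function of $g(M')$,
and our examples say nothing about non-integral slopes.

The saving in genus comes from a mechanism familiar from connected sums.  A
bridge sphere in one summand can be matched with a planar surface in the other
to form an unexpectedly small Heegaard surface.  This is due to
Morimoto~\cite{Morimoto}; see also~\cite{Kob94,LQ}.  We attach two such pieces
along curves $c_1$ and $c_2$ of which $K$ is a band sum.  The curves become
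parallel after surgery, as in the constructions of knots with a common surgery
by Brakes~\cite{Brakes} and Osoinach~\cite{Osoinach}, and only then can the
pieces be matched.  To show that there is no saving before surgery, we count
cocycles for a representation that is close to $-I$ on $c_1$ and close to $I$ on
$c_2$.

For hyperbolicity we use the idea of Bowman and Johnson.  A curve in a fixed
surface costs little Heegaard genus however complicated it is, yet a curve far
enough away in the arc and curve complex must meet every essential surface of
small complexity.  We apply this with a bridge sphere in place of a page, and
disk sets in place of an axis.  Finally we close up the manifold with distant
handlebodies, following Li~\cite{Li13} and
Minsky--Moriah--Schleimer~\cite{MMS}.

\section{Definitions}

All manifolds are compact and orientable, and $N(\cdot)$ denotes a regular
neighborhood.  If $K$ is a knot in $V$, we write $V_K$ for its exterior.  If $Y$
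has exactly one torus boundary component, $Y(s)$ is its filling along the slope
$s$.

A \defn{Heegaard splitting} of $Y$ divides it into two compression bodies with
a common positive boundary.  We allow any partition of $\bd Y$ between the two
sides, and $g(Y)$ is the least genus of a splitting.  The fundamental group of
either compression body surjects onto $\pi_1(Y)$.  We use two elementary facts.
\begin{enumerate}
\item[(H1)] Attaching a $2$--handle or a handlebody to $\bd Y$ does not increase
  $g(Y)$.
\item[(H2)] Attaching a $1$--handle with both ends on the same component of
  $\bd Y$ increases $g(Y)$ by at most one.
\end{enumerate}

A simple closed curve in a surface $F$ is \defn{essential} if it neither bounds
a disk nor is parallel to a boundary component.  Distance in the curve complex
is written $d$.  If $F$ lies in the boundary of $C$, the \defn{disk set} $\D(C)$
consists of the essential curves of $F$ that bound disks in $C$.  We regard
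curves as points of the compact space $\PML(F)$ of projective measured
laminations, on which we use the intersection pairing $\iota$; see~\cite{FLP}.
The attracting laminations of pseudo-Anosov maps are dense in $\PML(F)$.  If
$\Lambda$ is one of them and $\iota(\Lambda,\nu)=0$, then $\nu=\Lambda$ in
$\PML(F)$.

We quote three results.  The first is a case of a theorem of
Myers~\cite[Theorem 1.1]{Myers}.

\begin{theorem}\label{myers}
  Let $Z$ be a connected $3$--manifold with no sphere in its boundary.  Any two
  points of $\bd Z$ are joined by a properly embedded arc whose exterior is
  irreducible, has incompressible boundary, and contains no incompressible
  annulus or torus that is not boundary parallel.
\end{theorem}

The second is the case of Li's amalgamation theorem in which one side is a
handlebody~\cite[Theorem 1.2, Corollary 1.6 and Lemma 6.6]{Li10}.

\begin{theorem}\label{li}
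  Let $Y$ be a connected, irreducible $3$--manifold with incompressible,
  disconnected boundary, and suppose $Y$ is not a product.  Let $F$ be a
  boundary component of genus at least two and $m\subseteq F$ an essential
  curve.  There is a number $k$ such that if a handlebody $C$ is attached along
  $F$ with $d(m,\D(C))>k$, then
  \begin{enumerate}
  \item $Y\cup C$ is irreducible and has incompressible boundary,
  \item $g(Y\cup C)=g(Y)$, and
  \item every incompressible torus in $Y\cup C$ can be isotoped into $Y$.
  \end{enumerate}
\end{theorem}

The third is due to Minsky, Moriah and Schleimer~\cite{MMS} for $S^3$, and to
Campisi and Rathbun~\cite{CR} in general.

\begin{theorem}\label{mms}
  Let $M$ be a closed, connected $3$--manifold and let $h\geq g(M)+2$.  For every
  $k$ there is a genus $h$ Heegaard splitting $M=H\cup C$ and a core $L$ of $H$
  such that $d(\D(H_L),\D(C))>k$.
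\end{theorem}

\section{Arcs in a bridge sphere}\label{section:bridge}

In this section we build the two pieces that will be attached along $c_1$ and
$c_2$.  Fix $b\geq 3$.  Let $J\subseteq S^3$ be a connected sum of $b-1$
trefoils, in $b$--bridge position with respect to a sphere $S$.  Let $X$ be the
exterior of $J$ and put $Q=S\cap X$.  This planar surface cuts $X$ into an upper
and a lower handlebody, $X^+$ and $X^-$.  Its $2b$ boundary circles cut $\bd X$
into annuli that we call \defn{tubes}.  The cores of the $b$ tubes in $X^\pm$
form a basis of $H_1(X^\pm)$.  There are $b$ \defn{separating disks}, with
boundary in $Q$, that cut $X^\pm$ into a ball and $b$ solid tori, each
containing one tube as a longitudinal annulus.  Let $\D^\pm$ be the disk set of
$X^\pm$ in $Q$.

Let $\pi_1(X)$ act on $\FF$ so that meridians act by $-1$.  The $1$--cocycles
for this action are the Fox $3$--colorings of $J$, and they form a space of
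dimension $b$.  A cocycle is determined by its values on generators, so
$\pi_1(X)$ has rank at least $b$.

Single out one of the upper tubes.  Let $A\subseteq\bd X$ be a meridional
annulus that contains $\bd Q$ in its interior and whose complement lies in this
tube.

The next lemma plays the part of~\cite[Section 3]{BJ}.  The limiting argument at
the end of its proof is that of Kobayashi and Hempel~\cite{Kob88,Hempel}.  We
count a curve as disjoint from itself.

\begin{lemma}\label{far-arc}
  There is an arc $\sigma\subseteq Q$ joining the two ends of the distinguished
  tube such that no essential curve of $Q$ is disjoint from both $\sigma$ and a
  curve of $\D^+\cup\D^-$.
\end{lemma}
\begin{proof}
  Let $O^\pm$ be the complement of the closure of $\D^\pm$ in $\PML(Q)$.  We
  first show that $O^\pm$ is nonempty.  Extend the boundaries of the separating
  disks to a pants decomposition of $Q$.  Every cuff bounds a disk in $X^\pm$.
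  Call a pair of pants \emph{inner} if it misses $\bd Q$.  The laminations whose
  intersection numbers with the cuffs satisfy the strict triangle inequalities
  in every inner pair of pants form a nonempty open set.

  A curve $x\in\D^\pm$ that misses the cuffs is not in this set.  If $x$ meets
  the cuffs, in minimal position, then an outermost subdisk of its disk gives an
  essential subarc of $x$ in some pair of pants that returns to the cuff it
  started from.  This pair of pants is inner, since otherwise a component of
  $\bd Q$ would bound a disk in $X^\pm$.  So $x$ violates a triangle inequality.
  Hence $O^\pm\neq\emptyset$.

  Given $x\in\D^\pm$, choose $\nu\in O^\pm$ with $\iota(\nu,x)>0$.  The Dehn
  twist about $x$ preserves $O^\pm$, and its iterates carry $\nu$ to a sequence
  converging to $x$.  Thus $\D^\pm$ lies in the closure of $O^\pm$, and so
  $O^\pm$ is open and dense.  We can therefore choose a pseudo-Anosov map $f$ of
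  $Q$, preserving each boundary circle, with attracting lamination
  $\Lambda\in O^+\cap O^-$.

  Let $\sigma_0$ be any arc joining the two given circles, and let $\gamma$ be
  the frontier of a neighborhood of $\sigma_0$ and these circles.  Suppose that
  for every $j$ there is an essential curve $y_j$ disjoint from
  $f^j(\sigma_0)$ and from some $x_j\in\D^+\cup\D^-$.  Then
  $\iota(y_j,f^j(\gamma))=0$, and $f^j(\gamma)\to\Lambda$.  So every limit point
  of $(y_j)$ is $\Lambda$, and then so is every limit point of $(x_j)$.  This
  contradicts $\Lambda\in O^+\cap O^-$.  Take $\sigma=f^j(\sigma_0)$ for a
  suitable $j$.
\end{proof}

Push $\sigma$ slightly upward, so that its endpoints lie in $\bd X\setminus A$,
and define
\[ W_1=\overline{X\setminus N(\sigma)},\qquad W_2=N(Q\cup A)\subseteq X. \]
Both manifolds contain $A$ in their boundary.  The second is a collar of $A$
with $Q\times I$ attached along $2b$ parallel annuli.

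\begin{prop}\label{w1}
  The manifold $W_1$ is irreducible, has incompressible boundary, and contains
  no incompressible torus.  Attaching a $2$--handle to $W_1$ along $A$ gives a
  solid torus.
\end{prop}
\begin{proof}
  For the first sentence we may return $\sigma$ to $Q$.  Then
  $R=\overline{Q\setminus N(\sigma)}$ cuts $W_1$ into copies of $X^+$ and $X^-$.
  It is incompressible because $\sigma$ meets every curve of $\D^\pm$.  Hence
  $W_1$ is irreducible.

  Suppose $T$ is an incompressible torus, chosen in its isotopy class to meet
  $R$ minimally.  It does not lie in a handlebody, so $R$ cuts it into
  incompressible annuli.  Let $B\subseteq X^\pm$ be one of them.  If $B$ were
  parallel to an annulus in $Q$, that annulus would miss $\sigma$, because
  $\sigma$ starts on $\bd Q$ and misses $\bd B$.  We could then reduce
  $|T\cap R|$.  So $B$ is not parallel into $Q$.

  Among disks in $X^\pm$ with boundary in $\D^\pm$, choose one, $E$, meeting $B$
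  minimally.  The usual surgeries on $E$ show that $E\cap B$ consists of arcs
  that are essential in $B$.  If there is such an arc, one that is outermost in
  $E$ boundary compresses $B$ to a disk disjoint from $B$.  Since $B$ is not
  parallel into $Q$, this disk has boundary in $\D^\pm$, contrary to minimality.
  Thus $E\cap B=\emptyset$.  By Lemma~\ref{far-arc}, both curves of $\bd B$ are
  parallel in $Q$ to components of $\bd Q$.

  These two components are distinct.  Otherwise $B$ could be isotoped off the
  separating disks into one of the solid tori, where it would be parallel into
  $Q$.  They are homologous up to sign in $X^\pm$, so they are the two ends of
  one tube.  As we go around $T$ we therefore follow $J$, and every component of
  $\bd Q$ is parallel to a curve of $T\cap R$.  This is impossible for the two
  components that meet $\sigma$.

  The surface $\bd W_1$ has genus two.  If it compresses, cutting along the disk
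  leaves irreducible pieces bounded by tori.  These are solid tori, as $W_1$
  contains no incompressible torus.  Then $W_1$ is a genus two handlebody and
  $\pi_1(X)$ has rank at most two, contradicting $b\geq 3$.

  Finally, attaching a $2$--handle along $A$ gives the exterior of the knot
  formed by $\sigma$ and the distinguished bridge.  This knot has one bridge, so
  it is trivial.
\end{proof}

\section{Curves that become parallel after surgery}\label{section:band}

We now construct the knot.  Let $P$ be a pair of pants with boundary
$c_0\cup c_1\cup c_2$, and let $U=P\times[-1,1]$.  Let $K\subseteq P\times\{0\}$
be an interior curve parallel to $c_0$.  Write $\mu$ for its meridian and
$\lambda$ for the slope given by $P\times\{0\}$.  For $i=1,2$ put
$A_i=c_i\times[-1,1]$, and let $G$ be the four-holed sphere
$\overline{\bd U\setminus(A_1\cup A_2)}$.

Three kinds of arcs in $P$ give useful disks in $U$.
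\begin{itemize}
\item An arc from $c_1$ to $c_2$ gives a disk that misses $K$ and crosses each
  $A_i$ once.  Cutting $U_K$ along it leaves $T^2\times I$.
\item An arc from $c_0$ to $c_i$ gives a disk $\Delta_i$ that meets $K$ once and
  crosses $A_i$ once.
\item An essential arc from $c_0$ to itself gives a separating disk $\Delta$,
  disjoint from $\Delta_1\cup\Delta_2$, that meets $K$ twice with opposite
  signs.  Let $e=\bd\Delta\subseteq G$.
\end{itemize}
With suitable orientations and base paths,
\[ \pi_1(U_K)=\langle\mu,\lambda\mid[\mu,\lambda]\rangle*\langle c_1\rangle,
   \qquad \lambda=c_1c_2. \]
The curve $e$ bounds a one-holed torus containing $c_1$ and $\bd\Delta_1$, so it
is conjugate to $[\mu,c_1]^{\pm1}$.

Fix an even integer $n\geq 4$.  Let $\tau_1=I+E_{12}$ and $\tau_2=I+E_{21}$ be
the elementary matrices in $\SL_n(\FF)$.

\begin{lemma}\label{handlebody}
  There is a connected $3$--manifold $Z$ with $G\subseteq\bd Z$ and
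  $\bd Z\setminus G$ connected, such that $V=U\cup_G Z$ has the following
  properties:
  \begin{enumerate}
  \item $V$ is a handlebody in which $c_1$ and $c_2$ bound disjoint disks,
  \item $\lambda$ is null-homologous in $V_K$, and
  \item there is a homomorphism $\rho\co\pi_1(V_K)\to\SL_n(\FF)$ with
    $\rho(c_1)=-\tau_1$ and $\rho(c_2)=\tau_2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Define $\rho$ on $\pi_1(U_K)$ by $\rho(c_1)=-\tau_1$ and
  $\rho(\mu)=\rho(\lambda)=-\tau_1\tau_2$.  Then $\rho(c_2)=\tau_2$.  The matrix
  $\rho(e)$ is not the identity, since $\tau_1$ and $\tau_2$ do not commute, and
  it has a nonzero fixed vector.  So it is not central, and it normally
  generates $\SL_n(\FF)$.  As this group is finite, each of its elements is a
  product of conjugates of $\rho(e)$, and also a product of conjugates of
  $\rho(e)^{-1}$.

  We build $Z$ from a collar $G\times[0,1]$ by attaching handles to
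  $G\times\{1\}$.  In this surface take a curve $c_i'$ parallel to $c_i$, for
  $i=1,2$, and disjoint parallel copies $e_{ij}$ of $e$, for $1\leq j\leq r_i$.
  For each $e_{ij}$ attach a $1$--handle with one end beside $c_i'$ and the other
  beside $e_{ij}$, always on the same side and away from
  $\Delta_1\cup\Delta_2$.  Let $c_i''$ be the band sum of $c_i'$ with
  $e_{i1},\dots,e_{ir_i}$ along bands that run once over these handles.  Attach
  $2$--handles along $c_1''$ and $c_2''$.  Finally add $1$--handles, if
  necessary, to make $\bd Z\setminus G$ connected.

  The curve $c_i''$ crosses $\Delta_i$ (extended through the collar) once and
  misses the other $\Delta_j$.  So both $2$--handles cancel and $V$ is a
  handlebody.  The curves $c_i'$, $c_i''$ and $e_{ij}$ cobound a planar surface.
  Capping it with the core of the $2$--handle and with parallel copies of
  $\Delta$ gives a disk bounded by $c_i'$, and the two disks are disjoint.  This
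  proves (1).

  The group $\pi_1(V_K)$ is obtained from $\pi_1(U_K)$ by adding a generator for
  each $1$--handle and two relations
  \[ c_i=\prod_{j=1}^{r_i} w_{ij}\,e^{\epsilon_i}\,w_{ij}^{-1}. \]
  Here the sign $\epsilon_i$ does not depend on $r_i$, and
  $w_{ij}=u_{ij}s_{ij}v_{ij}$, where $s_{ij}$ is the generator of the
  corresponding handle and $u_{ij},v_{ij}\in\pi_1(U_K)$.  Since $e$ is a
  commutator, $c_1$ and $c_2$ are null-homologous, which proves (2).  For (3),
  choose $r_i$ so that $\rho(c_i)$ is a product of $r_i$ conjugates of
  $\rho(e)^{\epsilon_i}$, and then choose the $\rho(s_{ij})$ to give the required
  conjugating matrices.
\end{proof}

By Theorem~\ref{myers}, choose an arc $\alpha\subseteq Z$ from a point of $e$ to
a point of $\bd Z\setminus G$ whose exterior $Z'$ has the properties listed
there.  Let $G_1,G_2\subseteq G$ be the two pairs of pants left after removing
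collars of $e$ and of $\bd G$, and put
\[ V'=U\cup_{G_1\cup G_2}Z'\cong\overline{V\setminus N(e\cup\alpha)}. \]
Note that $Z'$ depends on $n$ but not on $b$.

Gluing the annulus $A$ of each piece from Section~\ref{section:bridge} to $A_1$
or $A_2$, we define orientable manifolds
\[ Y=W_1\cup_{A_1}V'_K\cup_{A_2}W_2,\qquad
   \widehat Y=X\cup_{A_1}V_K\cup_{A_2}W_2. \]
We get $\widehat Y$ from $Y$ by attaching two $2$--handles, along meridians of
$\sigma$ and of $e$.  Each of these manifolds has three boundary components.
One is $\bd N(K)$.  Another is the lower boundary $F^-$ of $W_2$, a surface of
genus $b$ made from a copy of $Q$ and the $b$ lower tubes.  We call the third
$F^+$.

\begin{lemma}\label{simple}
  The manifold $Y$ is irreducible and has incompressible boundary.  Every
  incompressible torus in $Y$ is parallel to $\bd N(K)$.
\end{lemma}
\begin{proof}
  Absorb the collar of $A$ in $W_2$ into $U$.  Then $Y$ is cut into the four
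  irreducible pieces $U_K$, $Z'$, $W_1$ and $Q\times I$ by a surface
  $\mathcal S$.  It consists of $G_1$, $G_2$, $A_1$ and the $2b$ annuli
  $\bd Q\times I$.  We check that in each piece $\mathcal S$ is incompressible
  and boundary incompressible, and that the part of $\bd Y$ in the piece is
  incompressible.  The first sentence then follows by innermost disk and
  outermost arc arguments.

  In $U_K$, the curves $c_1$, $c_2$ and $e$ are not null-homotopic, so
  $\mathcal S$ is incompressible.  The part of $\bd Y$ in this piece consists of
  the incompressible torus $\bd N(K)$ and incompressible annuli, each of which
  lies between two \emph{different} components of $\mathcal S$.  A boundary
  compression would meet one of these annuli in an inessential arc, and could be
  slid to a compression of $\mathcal S$.  In $Q\times I$ the conditions are
  clear, since an essential arc of $\bd Q\times I$ joins the two different
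  copies of $Q$.  In $W_1$ and $Z'$ they hold because the whole boundary is
  incompressible and the curves of $\bd\mathcal S$ are essential in it.  Indeed
  the complement of $G_1\cup G_2$ in $\bd Z'$ is connected.  So the six curves of
  $\bd G_1\cup\bd G_2$ are nonseparating in $\bd Z'$, and no two are parallel.

  Now let $T$ be an incompressible torus meeting $\mathcal S$ minimally.  If the
  intersection is nonempty, it cuts $T$ into incompressible annuli, none of them
  parallel into $\mathcal S$.  An annulus in $Z'$ is boundary parallel.  Its two
  boundary curves are then parallel to the same one of the six curves above, so
  it is parallel into $G_1$ or $G_2$.  An annulus in $Q\times I$ with boundary
  in $\bd Q\times I$ is parallel into $\bd Q\times I$, as $Q$ is not an annulus.
  Hence $T\cap\mathcal S\subseteq A_1$.

  Since $A_1$ crosses a disk of $U_K$ once, $U_K$ is a boundary sum of
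  $T^2\times I$ and a solid torus in which $A_1$ is longitudinal.  An
  incompressible annulus with boundary in $A_1$ can be isotoped into this solid
  torus, where it is parallel into $A_1$.  Therefore $T$ misses $\mathcal S$.
  There is no incompressible torus in $Z'$, in $Q\times I$ or, by
  Proposition~\ref{w1}, in $W_1$.  So $T$ lies in the compression body $U_K$ and
  is parallel to $\bd N(K)$.
\end{proof}

\begin{lemma}\label{meridian}
  The filling $Y(\mu)$ is a connected sum $H^+\#H^-$ of two handlebodies, with
  $\bd H^\pm=F^\pm$.  The slope $\lambda$ is null-homologous in $Y$.
\end{lemma}
\begin{proof}
  We get $Y(\mu)$ from $W_1\cup V\cup W_2$ by removing $N(e\cup\alpha)$.  The
  loop $e$ bounds the disk $\Delta$, whose interior misses $\alpha$.  So this
  removal is a boundary sum with a solid torus, and it is enough to consider
  $W_1\cup V\cup W_2$.

  Neighborhoods of the two disks in Lemma~\ref{handlebody}(1) are $2$--handles
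  attached to $W_1$ and $W_2$ along $A$.  The first turns $W_1$ into a solid
  torus, by Proposition~\ref{w1}.  The second turns $W_2$ into a neighborhood of
  $S\cup J$ with part of the distinguished bridge removed.  This is $S\times I$
  with $b$ one-handles below and $b-1$ above.  The rest of $V$ is a union of
  handlebodies, attached along disks to the solid torus and to the upper side.
  Cutting along $S$ and capping off with balls thus gives two handlebodies.

  By Lemma~\ref{handlebody}(2), $\lambda$ is homologous in $V'_K$ to a multiple
  of the meridian of $e$.  The disk $\Delta$ is properly embedded in $V'$.  It
  meets that meridian once and has algebraic intersection zero with $\lambda$,
  so the multiple is zero.
\end{proof}

\section{Genus bounds}

We now compare $Y$ with $Y(\lambda)$.  Compare the surface in the next proof
with the one used by Morimoto~\cite{Morimoto}.

\begin{lemma}\label{upper}
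  There is a constant $c$, depending only on $n$, such that
  $g(Y(\lambda))\leq 2b+c$.
\end{lemma}
\begin{proof}
  The knot $K$ is parallel to $c_0\subseteq\bd U$, and $\lambda$ is the surface
  slope.  So $U_K(\lambda)$ is obtained from $U$ by attaching a $2$--handle along
  $c_0$, and then a $1$--handle joining its two sides.  The first step gives
  $\widehat P\times[-1,1]$, where $\widehat P$ is an annulus bounded by $c_1$ and
  $c_2$.  Hence $Y(\lambda)$ is obtained from $W_1\cup_A W_2$ by attaching a
  $1$--handle and then $Z'$.

  Consider first $X\cup_A W_2$.  We may isotope the gluing so that it matches the
  $2b$ circles of $\bd Q$ in the two pieces.  The regions into which these
  circles cut $A$ are alternately upper and lower, and the first and last are
  upper.  So the gluing also matches upper regions with upper regions.  The two
  copies of $Q$ join to form a closed surface $\Sigma$ of genus $2b-1$.  Each
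  side of $\Sigma$ is a collar of $\Sigma$ together with $2$--handles along the
  separating disks of $X^\pm$ and one $3$--handle.  Thus $\Sigma$ is a Heegaard
  surface.

  The arc $\sigma$ consists of two vertical arcs in the upper compression body
  and an arc parallel into $\Sigma$.  Push the latter across $\Sigma$, so that it
  becomes a trivial arc in the lower compression body, and tube $\Sigma$ along
  it.  The result is a Heegaard surface of genus $2b$ for $W_1\cup_A W_2$.

  The manifold $Z'$ is built from $(G_1\cup G_2)\times I$ by attaching some
  number $c-1$ of $1$--handles, followed by $2$--handles.  All of these, and the
  $1$--handle from the surgery, are attached to the boundary component that
  contains $\bd X\setminus A$.  Now apply (H1) and (H2).
\end{proof}

The representation $\rho$ does not kill $\lambda$, and this is what allows it to
see a larger genus before the filling.

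\begin{lemma}\label{lower}
  We have $g(Y)\geq 3\left(1-\frac1n\right)(b-1)-1$.
\end{lemma}
\begin{proof}
  By (H1) it suffices to bound $g(\widehat Y)$.  Its fundamental group is
  \[ \pi=\pi_1(X)*_{\langle c_1\rangle}\pi_1(V_K)*_{\langle c_2\rangle}
     \pi_1(W_2). \]
  Linking number with $J$ gives homomorphisms from $\pi_1(X)$ and $\pi_1(W_2)$ to
  $\mathbb Z$ that send the core of $A$ to a generator.  Use them to extend
  $\rho$ to $\pi$, so that these two groups map onto the cyclic groups generated
  by $\rho(c_1)$ and $\rho(c_2)$.  The subspaces
  \[ L_1=\ker(\rho(c_1)+I),\qquad L_2=\ker(\rho(c_2)-I) \]
  of $\FF^n$ both have dimension $n-1$.

  A \defn{cocycle} is a map $z\co\pi\to\FF^n$ with $z(xy)=z(x)+\rho(x)z(y)$.  To
  give one is to give cocycles on the three factors that agree on $c_1$ and
  $c_2$.  Let $\mathcal Z$ be the space of cocycles that vanish on $\pi_1(V_K)$,
  take values in $L_1$ on $\pi_1(X)$, and take values in $L_2$ on $\pi_1(W_2)$.

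  Meridians of $J$ act on $L_1$ by $-1$.  So the restriction of $z\in\mathcal Z$
  to $\pi_1(X)$ is an arbitrary $(n-1)$--tuple of Fox colorings that vanish on
  $c_1$.  These form a space of dimension $(b-1)(n-1)$.

  The group $\pi_1(W_2)$ acts trivially on $L_2$.  So the restriction of $z$ to
  it is an arbitrary homomorphism $H_1(W_2)/\langle c_2\rangle\to L_2$.  Now
  $W_2$ retracts to $Q\cup A$, and $H_1(Q)$ is generated by curves that are
  parallel in $A$ to $c_2$.  Hence $H_1(W_2)/\langle c_2\rangle$ is the first
  homology of a graph with two vertices and $2b$ edges, which is
  $\mathbb Z^{2b-1}$.  The image of $H_1(F^-)$ in this group is generated by $b$
  elements, one for each lower tube.  Let $\mathcal Z_0\subseteq\mathcal Z$
  consist of the cocycles that vanish on $\pi_1(F^-)\subseteq\pi_1(W_2)$.  Then
  \[ \dim\mathcal Z=(3b-2)(n-1),\qquad \dim\mathcal Z_0\geq(2b-2)(n-1). \]

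  Take a Heegaard splitting of $\widehat Y$ of genus $g$, and let $C$ be the
  compression body that does not contain $F^+$.  A cocycle is determined by its
  values on generators of $\pi_1(C)$.  If $F^-$ is not in $C$, then $\bd_-C$ is
  empty or a torus, so $\pi_1(C)$ has $g+1$ generators.  In this case
  \[ (3b-2)(n-1)\leq n(g+1). \]
  If $F^-$ is in $C$, then $\bd_-C$ consists of $F^-$ and possibly a torus.  So
  $\pi_1(C)$ is generated by $\pi_1(F^-)$ and $g-b+1$ further elements, and
  \[ (2b-2)(n-1)\leq n(g-b+1). \]
  Either inequality gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  We may assume $a\geq 1$.  Fix an even $n\geq 4$ with $3(1-\frac1n)>2a$, and
  construct $Y$ for some $b\geq g(M)+3$.  We cap off $F^-$ and then $F^+$.

  By Lemma~\ref{simple}, Theorem~\ref{li} applies to $Y$ and $F^-$.  Let $m$ be
  the boundary of a nonseparating disk in the handlebody $H^-$ of
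  Lemma~\ref{meridian}, and let $k$ be the resulting constant.
  Theorem~\ref{mms} gives a genus $b$ splitting $M=H\cup C^-$ and a
  nonseparating disk in $H$ whose boundary has distance more than $k$ from
  $\D(C^-)$.  Choose a homeomorphism $H\to H^-$ taking this boundary to $m$, and
  use it to attach $C^-$ to $F^-$.  Then $H^-\cup C^-\cong M$.  The manifold
  $Y\cup C^-$ is irreducible, has incompressible boundary, and has genus $g(Y)$.
  Each of its incompressible tori is parallel to $\bd N(K)$.

  Theorem~\ref{li} now applies to $Y\cup C^-$ and $F^+$.  In the same way we
  attach a handlebody $C^+$ to $F^+$, this time so that $H^+\cup C^+\cong S^3$.
  Let $E=Y\cup C^-\cup C^+$.  By Lemma~\ref{meridian},
  \[ E(\mu)\cong(H^+\cup C^+)\,\#\,(H^-\cup C^-)\cong M. \]
  So $E$ is the exterior of a knot $K\subseteq M$.  As $\lambda$ is
  null-homologous in $E$ and meets $\mu$ once, $K$ is null-homologous and
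  $M'=E(\lambda)$ is its $0$--surgery.

  By Theorem~\ref{li} and Lemma~\ref{lower},
  \[ g(M_K)=g(Y)\geq 3\left(1-\tfrac1n\right)(b-1)-1. \]
  On the other hand $M'=Y(\lambda)\cup C^-\cup C^+$, so by (H1) and
  Lemma~\ref{upper},
  \[ g(M')\leq 2b+c. \]
  Since $c$ does not depend on $b$, the difference $g(M_K)-a\,g(M')$ tends to
  infinity with $b$.  This gives the required inequality for all large $b$, and
  infinitely many distinct knots.

  Finally, $E$ is irreducible, its boundary is an incompressible torus, and every
  incompressible torus in it is boundary parallel.  A Seifert fibered space with
  these properties has Heegaard genus at most two, so for large $b$ the manifold
  $E$ is not Seifert fibered.  By Thurston's theorem~\cite{Thurston}, $K$ is
  hyperbolic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} K.~L. Baker, C. Gordon and J. Luecke, \emph{Bridge number,
  Heegaard genus and non-integral Dehn surgery}, Trans. Amer. Math. Soc.
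  \textbf{367} (2015); arXiv:1202.0263.

\bibitem{BGL2} K.~L. Baker, C. Gordon and J. Luecke, \emph{Bridge number and
  integral Dehn surgery}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem{Berge} J. Berge, \emph{Some knots with surgeries yielding lens spaces},
  unpublished manuscript.

\bibitem{BJ} R.~S. Bowman and J. Johnson, \emph{Bridge numbers of knots in the
  page of an open book}, arXiv:1502.04228.

\bibitem{Brakes} W.~R. Brakes, \emph{Manifolds with multiple knot-surgery
  descriptions}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980).

\bibitem{CR} M. Campisi and M. Rathbun, \emph{High distance knots in closed
  $3$--manifolds}, J. Knot Theory Ramifications \textbf{21} (2012).

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Thurston's work on
  surfaces}, Princeton University Press, 2012.

\bibitem{GL} C. Gordon and J. Luecke, \emph{Knots are determined by their
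  complements}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{Hempel} J. Hempel, \emph{$3$--manifolds as viewed from the curve
  complex}, Topology \textbf{40} (2001).

\bibitem{Kob88} T. Kobayashi, \emph{Heights of simple loops and pseudo-Anosov
  homeomorphisms}, Contemp. Math. \textbf{78} (1988).

\bibitem{Kob94} T. Kobayashi, \emph{A construction of arbitrarily high
  degeneration of tunnel numbers of knots under connected sum}, J. Knot Theory
  Ramifications \textbf{3} (1994).

\bibitem{Li10} T. Li, \emph{Heegaard surfaces and the distance of amalgamation},
  Geom. Topol. \textbf{14} (2010); arXiv:0807.2869.

\bibitem{Li13} T. Li, \emph{Rank and genus of $3$--manifolds}, J. Amer. Math.
  Soc. \textbf{26} (2013); arXiv:1106.6302.

\bibitem{LQ} T. Li and R. Qiu, \emph{On the degeneration of tunnel numbers under
  a connected sum}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{MMS} Y. Minsky, Y. Moriah and S. Schleimer, \emph{High distance knots},
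  Algebr. Geom. Topol. \textbf{7} (2007).

\bibitem{MS} Y. Moriah and E. Sedgwick, \emph{The Heegaard structure of Dehn
  filled manifolds}, Geom. Topol. Monogr. \textbf{12} (2007); arXiv:0706.1927.

\bibitem{Morimoto} K. Morimoto, \emph{There are knots whose tunnel numbers go
  down under connected sum}, Proc. Amer. Math. Soc. \textbf{123} (1995).

\bibitem{Myers} R. Myers, \emph{Excellent $1$--manifolds in compact
  $3$--manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993).

\bibitem{Osoinach} J.~K. Osoinach, \emph{Manifolds obtained by surgery on an
  infinite number of knots in $S^3$}, Topology \textbf{45} (2006).

\bibitem{RS} Y. Rieck and E. Sedgwick, \emph{Persistence of Heegaard structures
  under Dehn filling}, Topology Appl. \textbf{109} (2001).

\bibitem{Thurston} W.~P. Thurston, \emph{Three dimensional manifolds, Kleinian
  groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982).

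\end{thebibliography}
\end{document}
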